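\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\sub}{\subset}
\newcommand{\asdim}{\operatorname{asdim}}
\newcommand{\bdim}{\operatorname{asdim}_{\mathrm B}}
\newcommand{\asi}{\operatorname{asi}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cub}{\operatorname{Cub}}

\begin{document}

\title{Borel and classical asymptotic dimensions\\ of locally countable graphs}
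\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Conley, Jackson, Marks, Seward and Tucker-Drob, the Borel
asymptotic dimension of a locally finite Borel graph is either infinite or
equal to its classical asymptotic dimension. We show that this dichotomy fails
for locally countable graphs, and we find all pairs of values that the two
dimensions can take. For any integers $1\le n\le m$ there is a hyperfinite
Borel graph of asymptotic dimension $n$ and Borel asymptotic dimension $m$, all
of whose components are quasi-isometric to one graph of bounded degree. The
main step is the construction of a graph of bounded degree and asymptotic
dimension $1$ which has a quotient of asymptotic dimension $m$ by a group of
automorphisms with finite orbits.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a space with a metric which may take the value $\infty$, for
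instance the vertex set of a graph with the path metric. An \emph{$r$-chain} is
a finite sequence of points in which consecutive terms are at distance at most
$r$. Two points of $U\sub X$ lie in the same \emph{$r$-component} of $U$ if an
$r$-chain in $U$ joins them. We call a covering $U_0,\dots,U_n$ of $X$
\emph{$r$-bounded} if the diameters of the $r$-components of the sets $U_i$
have a common finite bound.

The \emph{asymptotic dimension} $\asdim X$ is the least $n$ such that for every
$r$ there is an $r$-bounded covering of $X$ by $n+1$ sets \cite{Gr}. If a group
$H$ acts on $X$ by isometries and the sets are required to be $H$-invariant, we
denote the resulting number by $\asdim_HX$. If $X$ is a standard Borel space
with a Borel metric and the sets are required to be Borel, one obtains the
\emph{Borel asymptotic dimension} $\bdim X$ of \cite{CJMST}. In this case we
always assume that balls are countable.

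The \emph{blow-up} of a graph $Y$ is the graph on $Y\times\N$ in which two
distinct vertices are adjacent if their first coordinates are equal or
adjacent. The projection to $Y$ changes distances by at most $1$. Our first
result realizes the invariant dimension as a Borel one.

\begin{thm}\label{thm:borel}
Let a nontrivial countable group $H$ act by automorphisms on a countable
connected graph $Y$. Then there is a hyperfinite Borel graph $X$ such that
every component of $X$ is isomorphic to the blow-up of $Y$ and
$\bdim X=\asdim_HY$.
\end{thm}

Passing to the quotient of a proper space by a finite group of isometries does
not change the asymptotic dimension \cite{Ka}. Our second result shows that
finiteness of the group cannot be replaced by finiteness of its orbits.

\begin{thm}\label{thm:action}
For every integer $m\ge1$ there are a connected graph $Y$ of bounded degree and
a countable locally finite group $H$, acting on $Y$ by automorphisms and fixing
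a vertex, such that
$$\asdim Y=1,\qquad \asdim_HY=\asdim(Y/H)=m.$$
\end{thm}

Our main application concerns the relation between $\bdim X$ and $\asdim X$.
A basic theorem of Conley, Jackson, Marks, Seward and Tucker-Drob \cite{CJMST}
says that if all balls of $X$ are finite, then
\begin{equation}\label{eq:dich}
\bdim X<\infty\quad\Longrightarrow\quad\bdim X=\asdim X .
\end{equation}
Recently Gao, Hu and Zou extended (\ref{eq:dich}) to spaces with countable
balls in which every uniformly bounded Borel equivalence relation is smooth
\cite[Theorem~1.1]{GHZ}. Together with \cite[Theorem~1.4]{GHZ}, this gives
(\ref{eq:dich}) for all graphs generated by finitely many commuting
countable-to-one Borel functions. These results leave the question whether
(\ref{eq:dich}) holds in the full generality in which $\bdim$ is defined. The
answer is negative.

\begin{thm}\label{thm:main}
For any integers $1\le n\le m$ there is a hyperfinite, locally countable Borel
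graph $X$ with
$$\asdim X=n,\qquad \bdim X=m,$$
all of whose components are isomorphic to the blow-up of one connected graph of
bounded degree.
\end{thm}

The \emph{asymptotic separation index} $\asi X$ is defined like $\bdim X$,
except that the $r$-components need only have finite diameter, with no common
bound. When balls are finite, the weaker assumption $\asi X<\infty$ already
implies $\bdim X=\asdim X$ \cite{CJMST}. In general it imposes no restriction.

\begin{cor}\label{cor:pairs}
A pair $(n,m)$ equals $(\asdim X,\bdim X)$ for some Borel metric space $X$ with
countable balls if and only if $n=m=0$ or $1\le n\le m\le\infty$. Each of these
pairs is realized by a hyperfinite, locally countable Borel graph with
$\asi X\le1$.
\end{cor}

Since our examples have $\asi X\le1$, they do not decide the question of
\cite{CJMST} whether the separation index can be finite and greater than $1$.
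We leave that question open.

Theorem~\ref{thm:action} is a large scale counterpart of the dimension raising
actions of compact zero-dimensional groups on compacta. These go back to
Kolmogorov \cite{Ko}; see \cite{DW} for unbounded raising and \cite{Le} for a
description of the possible orbit spaces. We do not use these results. Our
quotient $Y/H$ is obtained by repeating a single template of Pontryagin type on
all large scales. Buyalo and Lebedeva \cite{BL} used this technique to
construct Pontryagin surfaces for the asymptotic dimension. Our template is
built from symmetric powers of a graph. It carries $m$-cycles mod $2$ and at
the same time has a finite-valued map to a graph with bounded displacement. The
space $Y$ is the space of orderings of the values of these maps on all scales.

\section{Preliminaries}

Homology and cohomology are taken with coefficients in $\Z_2=\Z/2\Z$. The space
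$\R^D$ carries the maximum norm, and tori carry the quotient metrics. In the
definitions above it is enough to consider integers $r\ge1$ and coverings by
disjoint sets, which we also call \emph{colorings}.

A Borel graph is \emph{hyperfinite} if its connectedness relation is an
increasing union of Borel equivalence relations with finite classes. If a group
$H$ acts on a graph $Y$ by automorphisms, then $Y/H$ is the graph of orbits, in
which distinct orbits are adjacent if they contain adjacent vertices.

\subsection{Symmetric powers}

For a metric space $Z$ let $\Sym^tZ=Z^t/S_t$. Its elements are unordered
$t$-tuples of points, called \emph{entries}, and repetitions are allowed. An
\emph{enumeration} of $\mu\in\Sym^tZ$ is a preimage of $\mu$ in $Z^t$. We equip
$Z^t$ with the maximum metric, and define the distance between
$\mu,\mu'\in\Sym^tZ$ as the least distance between their enumerations. This
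least distance is attained with any prescribed enumeration of $\mu$.

Let $Z$ be a finite connected complex with a base point. Adding the base point
embeds $\Sym^tZ$ in $\Sym^{t+1}Z$, and the union $\Sym^\infty Z$ is a
topological abelian monoid and a CW complex. We use two classical theorems.

\begin{itemize}
\item[(i)] (Dold and Thom \cite{DT}.) For $i\ge1$, the group
$\pi_i(\Sym^\infty Z)$ is isomorphic to the integral homology group
$H_i(Z;\Z)$.
\item[(ii)] (Steenrod and Dold, see \cite{Do}.) The inclusion
$\Sym^tZ\to\Sym^\infty Z$ is injective on homology with any coefficients.
\end{itemize}

\section{Auxiliary facts}

\begin{lem}\label{lem:chain}
An $r$-chain contained in a union of $N$ closed balls of radius $R$ has
diameter at most $N(2R+r)$.
\end{lem}

\begin{proof}
It suffices to bound the distance between the ends of such a chain. From the
current point jump to the last point of the chain that lies in the same ball,
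and then make one step along the chain. This covers a distance at most $2R+r$,
and the ball is never visited again. After at most $N$ rounds we reach the end.
\end{proof}

\begin{lem}\label{lem:quot}
If $H$ acts on a graph $Y$ by automorphisms, then $\asdim(Y/H)\le\asdim_HY$.
\end{lem}

\begin{proof}
Paths in $Y/H$ lift to $Y$ with any prescribed initial vertex. Hence an
$r$-chain in the image of an invariant set $V$ lifts to an $r$-chain in $V$.
Since the projection does not increase distances, the image of an invariant
$r$-bounded covering is $r$-bounded.
\end{proof}

The next lemma generalizes the fact that the boundary of the M\"obius band
$\Sym^2S^1$ is homologous to zero mod $2$.

\begin{lem}\label{lem:double}
Let $Z$ be a finite connected graph, viewed as a $1$-complex. The map
$\Sym^tZ\to\Sym^{2t}Z$ which doubles the multiplicity of every entry is zero on
$H_i$ for all $i\ge1$.
\end{lem}

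\begin{proof}
By (ii), it is enough to prove the same for the doubling map of
$\Sym^\infty Z$. By (i), this space is homotopy equivalent to a torus. Doubling
induces multiplication by $2$ on its fundamental group, so it corresponds to
the map $x\mapsto2x$ of the torus. That map multiplies the $i$-th integral
homology group by $2^i$. The integral homology of a torus is torsion free, and
the claim follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:borel}}\label{sect:borel}

We use the skew product with the standard product cocycle over the tail
relation. Let $\Om=H^{\N}$ with the product of the discrete topologies, the
coordinates being numbered from $1$. Write $\om\sim\om'$ if the two sequences
agree from some place on. In this case the element
$$\alpha(\om,\om')=(\om_1\cdots\om_l)(\om_1'\cdots\om_l')^{-1}\in H$$
is the same for all large $l$, and
$\alpha(\om,\om')\alpha(\om',\om'')=\alpha(\om,\om'')$.

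Put $X=\Om\times Y$. Distinct vertices $(\om,y)$, $(\om',y')$ are declared
adjacent if $\om\sim\om'$ and the vertices $y$ and $\alpha(\om,\om')y'$ of $Y$
are equal or adjacent. This is a locally countable Borel graph.

Let $[\om]$ be the class of $\om$; it is countably infinite. Consider the map
$$\pi_\om:[\om]\times Y\to Y,\qquad \pi_\om(\om',y')=\alpha(\om,\om')y'.$$
Each of its fibers contains exactly one point with any given first coordinate.
By the cocycle identity, two distinct points of $[\om]\times Y$ are adjacent if
and only if their images are equal or adjacent. Thus the sets $[\om]\times Y$
are the components of $X$, each of them is isomorphic to the blow-up of $Y$,
and for distinct $p,p'\in[\om]\times Y$ we have
\begin{equation}\label{eq:metric}
d_X(p,p')=\max\{1,d_Y(\pi_\om p,\pi_\om p')\}.
\end{equation}
The connectedness relation is the increasing union of the smooth relations
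``$\om$ and $\om'$ agree beyond the place $l$''. A countable Borel equivalence
relation with this property is hyperfinite \cite[Theorem~5.1]{DJK}.

If $V\sub Y$ is $H$-invariant, then $\pi_\om$ maps $[\om]\times V$ into $V$. By
(\ref{eq:metric}), an invariant $r$-bounded covering $V_0,\dots,V_n$ of $Y$
therefore gives a Borel $r$-bounded covering of $X$ by the sets
$\Om\times V_i$. Hence $\bdim X\le\asdim_HY$.

Conversely, let $U_0,\dots,U_n$ be a Borel $r$-bounded covering of $X$,
$r\ge1$. Put $U_i^y=\{\om:(\om,y)\in U_i\}$ and
$$V_i=\{hy:\ h\in H,\ U_i^y\text{ is not meager}\}.$$
These sets are invariant, and they cover $Y$ by the Baire category theorem. For
each pair $(i,y)$ with $U_i^y$ not meager, choose a cylinder $O_i^y\sub\Om$,
given by prescribing finitely many initial coordinates, in which $U_i^y$ is
comeager. The union $M$ of the sets $O_i^y\setminus U_i^y$ is meager. The
classes of $\sim$ are the orbits of a countable group of homeomorphisms, so
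there is $\om\in\Om$ with $[\om]\cap M=\emptyset$.

We claim that every point of $V_i$ has a $\pi_\om$-preimage in $U_i$. Take
$hy\in V_i$ with $U_i^y$ not meager, and suppose that $O_i^y$ prescribes the
first $l$ coordinates. Define $\om'\in O_i^y$ by putting $\om_j'=\om_j$ for
$j>l+1$ and choosing $\om_{l+1}'$ so that $\alpha(\om,\om')=h$. Then
$\om'\notin M$, hence $(\om',y)\in U_i$, and $\pi_\om(\om',y)=hy$.

By the claim and (\ref{eq:metric}), every $r$-chain in $V_i$ is the image of an
$r$-chain in $U_i$. Since $\pi_\om$ does not increase distances, the covering
$V_0,\dots,V_n$ is $r$-bounded. Hence $\asdim_HY\le\bdim X$.
\qed

\section{A periodic template}\label{sect:template}

From now on we fix $m\ge1$ and put
$$D=2m+1,\qquad N=2^{m-1},\qquad \La=\Z^D.$$
By a \emph{cube} we mean a face of the standard unit cubulation of $\R^D$. The
$1$-skeleton of this cubulation is denoted by $\Ga$, and that of a cube $\si$
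by $\si^{(1)}$.

\begin{pro}\label{pro:template}
There are a closed $\La$-invariant set $P\sub\R^D$, a number $\ep\in(0,1)$, and
a $\La$-equivariant map $\psi:Q\to\Sym^N\Ga$, defined on the closed
$\ep$-neighborhood $Q$ of $P$, such that the following holds for some $C\ge1$,
$\de>0$ and some finite set $A\sub\Z^D\setminus\{0\}$.
\begin{itemize}
\item[(1)] The map $\psi$ is $C$-Lipschitz, and every entry of $\psi(x)$ is
within distance $2$ of $x$.
\item[(2)] The set $Q$ has a $\La$-invariant coloring with $m+1$ colors in
which all $\de$-components of the color classes have diameter at most $2$.
\item[(3)] If two entries of $\psi(x)$ are at distance $\eta$ with
$0<\eta<1/C$, then $\dist(a\cdot x,\Z)\le C\eta$ for some $a\in A$.
\item[(4)] For every integer $M\ge1$, every singular $m$-cycle $z$ in the torus
$\R^D/M\La$ is homologous to a cycle which lies in $P/M\La$ and in the
$2$-neighborhood of the support of $z$.
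\end{itemize}
\end{pro}

\subsection{Construction}

Let $W\sub(\R^D)^N$ be the union of the sets $(\si^{(1)})^N$ over all cubes
$\si$ of dimension at most $m$. This is a cubical complex. The group $S_N$ acts
on it by permuting the factors, and $\La$ acts diagonally. We triangulate $W$
by an iterated barycentric subdivision, so all vertices are rational points.
After enough subdivisions,
$$S=W/S_N\sub\Sym^N\Ga$$
is a simplicial complex, each of whose simplices is the isomorphic image of a
simplex of $W$, see \cite[Chapter~III, \S1]{Br}. The center of mass
$b:S\to\R^D$ is $\La$-equivariant and affine on simplices, and it maps
$\Sym^N\si^{(1)}$ into $\si$. In particular, $\La$ acts freely on $S$, with
finitely many orbits of simplices. Subdividing further, we may assume that the
$b$-image of every simplex has diameter less than $1/10$.

Let $K$ be the $m$-skeleton of $S$. We move the images of the vertices
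equivariantly by less than $1/10$ and extend affinely to get a map
$\iota:K\to\R^D$. Two simplices can have intersecting $\iota$-images only if
their $b$-images are at distance less than $2/10$. Up to translation there are
finitely many such pairs. The simplices of such a pair have together at most
$2m+2=D+1$ vertices. These lie in distinct $\La$-orbits, because their
$b$-images are less than $1$ apart. For a generic perturbation their
$\iota$-images are therefore affinely independent. Then $\iota$ is injective,
and being proper it is a closed embedding. We put $P=\iota(K)$. Note that
$|\iota-b|<1/10$, and that the simplices of $P$ have diameter less than $3/10$.

The compact polyhedron $P/\La$ is a retract of a neighborhood in $\R^D/\La$.
Thus some invariant neighborhood of $P$ has an equivariant retraction $\varrho$
onto $P$ which moves points by less than $1/4$. For a large integer $q$, this
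neighborhood contains the union $O$ of all closed $D$-dimensional cells of the
grid $\frac1q\La$ that meet $P$, and $P$ lies in the interior of $O$.
Triangulate $O$ by an iterated barycentric subdivision so fine that
$\iota^{-1}\varrho$ has a simplicial approximation
$$\psi:O\to K\sub\Sym^N\Ga.$$
Choosing the images of vertices on representatives of the orbits, we make
$\psi$ equivariant. The points $\iota\psi(x)$ and $\varrho(x)$ lie in a common
simplex, so
\begin{equation}\label{eq:move}
|\iota\psi(x)-x|<1/4+3/10<3/5 .
\end{equation}
Finally, choose $\ep\in(0,1)$ so that $O$ contains the closed
$2\ep$-neighborhood of $P$.

On every $D$-simplex $\tau$ of $O$, the entries of $\psi(x)$ are given by $N$
affine maps $u_1,\dots,u_N:\tau\to\Ga$. To obtain them, lift the simplex
$\psi(\tau)$ to $W$. All vertices involved are rational, so these maps have
rational coefficients. By equivariance, we can choose them so that only
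finitely many linear parts occur and all coefficients have a common denominator
$q_0$.

\subsection{Proof of Proposition~\ref{pro:template}}

(1) The entries of $\psi(x)$ and their center of mass lie in one cube. Together
with (\ref{eq:move}), this shows that the entries are within distance
$1+1/10+3/5<2$ of $x$. Let $x,x'\in Q$. If $|x-x'|\le\ep$, then the segment
between $x$ and $x'$ lies in $O$, and the Lipschitz estimate follows from the
uniform bound on the slopes of the maps $u_s$. Otherwise, the distance between
$\psi(x)$ and $\psi(x')$ is at most $|x-x'|+4\le(1+4/\ep)|x-x'|$.

(2) For $0\le i\le m$, take the closed stars of the barycenters of the
$i$-simplices of $K$ in the second barycentric subdivision. All these stars
cover $K$, and for a fixed $i$ they are pairwise disjoint. Their preimages in
$Q$ are compact, and they have diameter at most $2$ by (\ref{eq:move}). They
form finitely many $\La$-orbits. Hence there is $\de>0$ such that distinct
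preimages with the same $i$ are more than $\de$ apart. We color $x\in Q$ by the
least $i$ for which $\psi(x)$ lies in a star of the $i$-th family.

(3) Suppose that $x\in\tau$ and $|u_s(x)-u_t(x)|=\eta>0$. Some coordinate
$\ell$ of $u_s-u_t$ satisfies $|\ell(x)|=\eta$. We have
$q_0\ell(x)=a\cdot x+c$, where $c\in\Z$ and $a$ belongs to a fixed finite
subset of $\Z^D$. If $\eta<1/q_0$, then $q_0\ell(x)$ is not an integer, so
$a\ne0$. Also $\dist(a\cdot x,\Z)\le q_0\eta$. It remains to take $C\ge q_0$.

(4) For a cube $\si$ of dimension at most $m$ and for $1\le i\le m$, let
$S_i(\si)$ consist of those elements of $\Sym^N\si^{(1)}$ in which every
multiplicity is divisible by $2^{m-i}$. This is a subcomplex of $S$, because it
is the image of the fixed set of a subgroup of $S_N$ in $(\si^{(1)})^N$. It is
homeomorphic to $\Sym^{2^{i-1}}\si^{(1)}$, and under these homeomorphisms the
inclusion $S_{i-1}(\si)\sub S_i(\si)$ becomes the doubling map.

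We construct an equivariant chain map $\kappa$ from the cubical chains of
$\R^D$ of dimension at most $m$ to the simplicial chains of $K$, such that
$\kappa(\si)$ lies in $S_i(\si)$ when $\dim\si=i\ge1$. A vertex is sent to the
same vertex with multiplicity $N$. An edge $\si$ is sent to the arc $S_1(\si)$.
Let $\dim\si=i\ge2$. Then $\kappa(\partial\si)$ is already defined, and it is an
$(i-1)$-cycle in $S_{i-1}(\si)$. By Lemma~\ref{lem:double}, it bounds a
simplicial $i$-chain in $S_i(\si)$, which we take as $\kappa(\si)$. This chain
lies in $K$ because $i\le m$. We make the choice for one cube in each
$\La$-orbit and translate it to the others.

Both $\si$ and $\iota\kappa(\si)$ lie in the $\frac1{10}$-neighborhood of $\si$,
which is convex. By the acyclic carrier lemma, $\iota\kappa$ is equivariantly
chain homotopic to the inclusion of the cubical chains into the singular chains
of $\R^D$. The chain map and the homotopy descend to $\R^D/M\La$. Now the cycle
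$z$ is homologous to a cubical cycle $z'$ lying in the union of the closed cubes
that meet its support, and $\iota\kappa(z')$ is the required cycle.
\qed

\section{Proof of Theorem~\ref{thm:action}}\label{sect:action}

We keep the notation of Proposition~\ref{pro:template}. Choose a rational
vector $v\in\R^D$ with $a\cdot v\notin\Z$ for all $a\in A$, and an integer
$L\ge10/\ep$ with $Lv\in\La$.

\subsection{Repeating the template}

For $k\ge1$ let $T_k=\R^D/L^{k+1}\La$. For $1\le j\le k$, the homothety
$$g_j(x)=L^{-j}x+v$$
maps $T_k$ onto $\R^D/L^{k+1-j}\La$. The sets $P$, $Q$, $\Ga$ and the map
$\psi$ descend to the latter torus, and we keep their names. If $g_j(x)\in Q$,
we put
$$\psi_j(x)=g_j^{-1}\psi(g_j(x))\in\Sym^NT_k .$$
The map $\psi_j$ is $C$-Lipschitz. The entries of $\psi_j(x)$ lie in
$g_j^{-1}(\Ga)$, within distance $2L^j$ of $x$.

Let $B_k'$ be the set of integer points $x\in T_k$ such that $g_j(x)\in Q$ for
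all $j=1,\dots,k$. We make it a graph by joining points at distance $1$. For
$U\sub B_k'$, let $\cub(U)\sub T_k$ be the union of the closed unit cubes
centered at the points of $U$. The components of $\cub(U)$ correspond to the
components of the graph induced on $U$.

\begin{lem}\label{lem:cycle}
The graph $B_k'$ has a component $B_k$ such that $\cub(B_k)$ contains an
$m$-cycle which is nonzero in $H_m(T_k)$.
\end{lem}

\begin{proof}
Let $z_{k+1}$ be a coordinate $m$-torus in $T_k$. For $j=k,\dots,1$,
Proposition~\ref{pro:template}(4) gives a cycle $z_j$ in $g_j^{-1}(P)$ which is
homologous to $z_{j+1}$ and lies in its $2L^j$-neighborhood. Then $z_1$ lies
within distance $2(L+\dots+L^{j-1})\le4L^{j-1}$ of $z_j$. If an integer point
$x$ is within distance $1/2$ of $z_1$, it follows that
$\dist(g_j(x),P)\le5/L\le\ep$ for every $j$. So $z_1$ lies in $\cub(B_k')$. Its
part in at least one component is nonzero in $H_m(T_k)$.
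\end{proof}

Let $Y_k$ be the set of all sequences
$$y=(x,f_1,\dots,f_k),$$
where $x\in B_k$ and $f_j\in T_k^N$ is an enumeration of $\psi_j(x)$. We call
$x$ the \emph{base point} of $y$. As a subset of $T_k^{1+kN}$, the set $Y_k$
carries the maximum metric, which we denote by $d_k$. We make $Y_k$ a graph by
joining distinct points if their $d_k$-distance is at most $C$ and their base
points are equal or adjacent.

Let $H=\bigoplus_{j\ge1}S_N$. For $j\le k$, the $j$-th summand acts on $Y_k$ by
permuting the coordinates of $f_j$. The other summands act trivially. The action
preserves $d_k$ and the graph structure, and its orbits are the fibers over the
points of $B_k$. Since the maps $\psi_j$ are $C$-Lipschitz, every edge of $B_k$
lifts to $Y_k$. Hence $Y_k/H=B_k$.

\begin{lem}\label{lem:geom}
For every $r\ge1$, the number of points in a $d_k$-ball of radius $r$ in $Y_k$
is bounded by a constant independent of $k$ and of the center.
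\end{lem}

\begin{proof}
Fix $x\in B_k$ and a lift of $x$ to $\R^D$, denoted by the same letter. Call an
index $j$ \emph{exceptional} if $\psi_j(x)$ has two entries at a positive
distance not exceeding $2r$. The lifted entries are at most $4L^j<L^{k+1}/2$
apart, so their distances in $\R^D$ and in $T_k$ coincide. Choose
$j_0=j_0(r)$ so that
$$2CrL^{-j_0}<1,\qquad 4CrL^{-j_0}<\dist(a\cdot v,\Z)\quad\text{for all }a\in A.$$
If $j>j_0$ is exceptional, then Proposition~\ref{pro:template}(3) gives
$a\in A$ with
$$\dist(L^{-j}a\cdot x+a\cdot v,\Z)\le2CrL^{-j}.$$
Suppose that the same $a$ serves two indices $j'>j>j_0$. Multiplying the
relation for $j'$ by $L^{j'-j}$ and using $Lv\in\La$, we get
$\dist(L^{-j}a\cdot x,\Z)\le2CrL^{-j}$. Together with the relation for $j$,
this gives $\dist(a\cdot v,\Z)\le4CrL^{-j}$, contrary to the choice of $j_0$.
Thus at most $j_0+|A|$ indices are exceptional.

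If $j$ is not exceptional, then at most one enumeration of $\psi_j(x)$ lies
within distance $r$ of a given point of $T_k^N$. The points of a ball of radius
$r$ have at most $(2r+1)^D$ different base points. Hence the ball contains at
most $(2r+1)^D(N!)^{j_0+|A|}$ points.
\end{proof}

\begin{lem}\label{lem:cover}
For every $r\ge1$ there is $R$ with the following property. Each $Y_k$ has a
coloring with $2$ colors, and a coloring with $m+1$ colors that depends only on
the base point, such that in both colorings all monochromatic $r$-chains have
diameter at most $R$. Here chains and diameters refer to the metric $d_k$.
\end{lem}

\begin{proof}
Fix $j$ with $L^j>\max\{3r,r/\de\}$. For $k<j$ the diameter of $Y_k$ is at most
$L^j$, so we may assume that $k\ge j$.

Give a point of $\Ga$ the color $0$ if it is within distance $1/3$ of a vertex,
and the color $1$ otherwise. Each color class is a union of pieces of diameter
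at most $1$ which are at least $1/3$ apart. Let $p$ be the first coordinate of
$f_j$, and give $y=(x,f_1,\dots,f_k)$ the color of $g_j(p)\in\Ga$. Along a
monochromatic $r$-chain, the point $p$ stays in a set of diameter at most $L^j$.
Hence the base points of the chain form a set of diameter at most $5L^j$.

For the second coloring, give $y$ the color of $g_j(x)\in Q$ from
Proposition~\ref{pro:template}(2). The base points of a monochromatic $r$-chain
lift to an $r$-chain in $\R^D$, whose $g_j$-image is a monochromatic
$\de$-chain in $Q$. So again they form a set of diameter at most $5L^j$.

Now consider any $r$-chain in $Y_k$ whose base points form a set of diameter at
most $5L^j$, and let $x_0$ be one of them. Fix $i\le k$ and $s\le N$. The $s$-th
coordinates of the terms $f_i$ form an $r$-chain in $T_k$. Since $\psi_i$ is
$C$-Lipschitz, this chain lies in the $N$ balls of radius $5CL^j$ centered at
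the entries of $\psi_i(x_0)$. By Lemma~\ref{lem:chain}, we can take
$R=N(10CL^j+r)$.
\end{proof}

\subsection{Joining the graphs $Y_k$}

Choose a point $x_k\in B_k$ for every $k$. The vertices of $Y_k$ are given
\emph{height} $0$. For $1\le i\le k$ we add new vertices of height $i$, namely
all sequences
$$(k;f_{i+1},\dots,f_k),$$
where $f_j$ is an enumeration of $\psi_j(x_k)$. Together with $Y_k$ they form
the \emph{$k$-th part}. It has exactly one vertex of height $k$, which we denote
by $o_k$.

The \emph{parent} of $(x_k,f_1,\dots,f_k)$ is $(k;f_2,\dots,f_k)$. The parent of
a new vertex other than $o_k$ is obtained by deleting its first enumeration. The
parent of $o_k$ is $o_{k+1}$. Thus every vertex of positive height has a parent,
and passing to the parent raises the height by $1$.

Let $Y$ be the union of all parts, with the edges of the graphs $Y_k$ and the
edges that join vertices to their parents. Since $B_k$ is connected and its
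paths lift to $Y_k$, the graph $Y$ is connected. Its degrees are bounded, by
Lemma~\ref{lem:geom} and because a vertex has at most $N!+1$ children. The
group $H$ acts on $Y$ by automorphisms and fixes every $o_k$. The graph $Y/H$
consists of the ray $o_1o_2\dots$ and the graphs $B_k$, each of which is joined
to the ray by a path from $x_k$ to $o_k$.

\subsection{Estimates from above}

We show that $\asdim Y\le1$ and $\asdim_HY\le m$. Fix an integer $r\ge1$ and put
$r_1=\max\{C,4L^{8r}\}$. For a vertex $y$ of the $k$-th part choose a descendant
$\bar y\in Y_k$, with $\bar y=y$ if $y\in Y_k$.

If $y,y'$ are adjacent vertices of the $k$-th part of height at most $8r$, then
\begin{equation}\label{eq:step}
d_k(\bar y,\bar y')\le r_1 .
\end{equation}
Indeed, either $yy'$ is an edge of $Y_k$, or $\bar y$ and $\bar y'$ have the
same base point and differ only in terms $f_j$ with $j\le8r$.

Take either of the two families of colorings given by Lemma~\ref{lem:cover} for
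the scale $8rr_1$. Call a vertex \emph{low} if its height is at most $4r$, and
give a low vertex $y$ the color of $\bar y$. For an integer $t\ge2$, the
\emph{$t$-th layer} consists of the vertices with height in $(2tr,2tr+2r]$. We
give this layer the color $t\bmod2$. In the first case we obtain a coloring of
$Y$ with $2$ colors, and in the second an $H$-invariant coloring with $m+1$
colors. We check that both are $r$-bounded in the path metric.

Two vertices of the $t$-th layer at distance at most $r$ are joined by a path
whose heights are positive and at most $2tr+3r$. They therefore have the same
ancestor of height $2tr+3r$. It follows that an $r$-chain inside one layer has
diameter at most $6r$. Distinct layers of the same color are more than $r$
apart. So an $r$-component of a color class which contains no low vertex has
diameter at most $6r$.

Let $F$ be an $r$-component of a color class which contains a low vertex. By the
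preceding paragraph, every vertex of $F$ is within distance $7r$ of a low vertex
of $F$, and any two low vertices of $F$ are joined by an $8r$-chain of low
vertices of $F$. A path of length at most $8r$ between low vertices stays at
heights at most $8r$. Hence it cannot enter or leave the $k$-th part if $k>8r$.

Thus there are two cases. In the first, all low vertices of $F$ lie in the first
$8r$ parts, which form a fixed finite set. In the second, they all lie in a
single part with $k>8r$. Then, by (\ref{eq:step}), the corresponding points
$\bar y$ are joined by monochromatic $8rr_1$-chains in $(Y_k,d_k)$. By
Lemmas~\ref{lem:cover} and \ref{lem:geom}, the number of these points is bounded
independently of $F$, and $F$ lies in their $11r$-neighborhood.

Since $Y$ has bounded degree, in both cases the cardinality of $F$ is bounded
independently of $F$, and hence so is its diameter. This proves the two
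estimates. As $Y$ is connected and unbounded, $\asdim Y=1$.

\subsection{The estimate from below}

By Lemma~\ref{lem:quot}, it remains to show that $\asdim(Y/H)\ge m$. Suppose
that $Y/H$ is covered by $m$ sets $U_1,\dots,U_m$ whose $1$-components have
diameter at most $R$. Take $k$ with $L^{k+1}>2(R+1)$.

The graph $B_k$ is embedded isometrically in $Y/H$, and its path metric is not
smaller than the metric of $T_k$. So every component of
$Z_i=\cub(U_i\cap B_k)$ has diameter at most $R+1$, and therefore lies in a
contractible subset of $T_k$. Thus every class in $H^1(T_k)$ vanishes on $Z_i$.

The group $H^m(T_k)$ is spanned by products of classes of degree one. By
Lemma~\ref{lem:cycle}, there are $w_1,\dots,w_m\in H^1(T_k)$ whose product is
nonzero on $\cub(B_k)$. But $w_i$ comes from $H^1(T_k,Z_i)$, and the sets $Z_i$
are subcomplexes of one cubulation of $T_k$. Hence $w_1\cdots w_m$ comes from
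$H^m(T_k,Z_1\cup\dots\cup Z_m)$, and so it vanishes on
$Z_1\cup\dots\cup Z_m=\cub(B_k)$. This contradiction completes the proof.
\qed

\section{Applications}

\subsection{Prescribed finite dimensions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $Y$ and $H$ from Theorem~\ref{thm:action}. Adding a trivially acting factor
if necessary, we may assume that $H$ is nontrivial. Let $Y'$ be obtained by
identifying the origin of the grid graph $\Z^n$ with the fixed vertex
$o_1\in Y$, and let $H$ act trivially on $\Z^n$.

Given $r$-bounded coverings of $Y$ and of $\Z^n$, take the unions of the sets
with equal indices. Only the finitely many $r$-components that come within
distance $r$ of $o_1$ can merge, so the result is $r$-bounded. Since
$\asdim\Z^n=n$ and $1\le n\le m$, we get $\asdim Y'=n$ and $\asdim_HY'=m$.

Let $X$ be the Borel graph which Theorem~\ref{thm:borel} assigns to $Y'$ and
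$H$. Then $\bdim X=m$. All its components are isomorphic to the blow-up of
$Y'$, so $\asdim X=n$.
\end{proof}

\begin{rem}
Apply the construction of Section~\ref{sect:borel} also to the trivial action of
$H$ on $Y'$. We obtain two Borel graphs with the same vertex set, the same
connectedness relation and isomorphic components, whose Borel asymptotic
dimensions are $m$ and $n$ respectively.
\end{rem}

\subsection{All pairs of dimensions}

\begin{proof}[Proof of Corollary~\ref{cor:pairs}]
Clearly $\asdim X\le\bdim X$. If $\asdim X=0$, then $\bdim X=0$, because the
covering by the single set $X$ is Borel. So the listed conditions are necessary.
A one-point graph realizes $(0,0)$.

Suppose that $X$ is built as in Section~\ref{sect:borel} from an action with a
fixed vertex $o$. Color $(\om,y)$ by the parity of $\lfloor d_Y(o,y)/2r\rfloor$.
This integer is constant on every monochromatic $r$-chain, so by
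(\ref{eq:metric}) all $r$-components have finite diameter. Thus $\asi X\le1$,
and Theorem~\ref{thm:main} settles the case $1\le n\le m<\infty$.

For the pair $(1,\infty)$, take for every $l\ge1$ the graph of
Theorem~\ref{thm:action} with $m=l$, and subdivide each of its edges into $l$
edges. The resulting graph $Y^l$ is equivariantly quasi-isometric to the
original one, so it has the same dimensions. Let $X^l$ be the corresponding
Borel graph, and let $X$ be the disjoint union of the graphs $X^l$. Then $X$ is
hyperfinite, $\asi X\le1$ and $\bdim X=\infty$.

To see that $\asdim X=1$, fix $r$. For $l\ge20r$, give the color $0$ to the
vertices of $Y^l$ within distance $2r$ of an original vertex. Split the rest of
each subdivided edge into an odd number of intervals, each with between $2r$ and
$6r$ vertices, and color them $1,0,1,\dots,1$. All $r$-components then have
diameter at most $6r$. Each of the finitely many remaining graphs $Y^l$ has an
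$r$-bounded coloring with $2$ colors. Transferring these colorings to the
components of $X$ one by one, we obtain an $r$-bounded coloring of $X$ with $2$
colors.

Finally, adding to $X$ a component $\Z^n$ realizes $(n,\infty)$ for finite
$n\ge1$, and adding the components $\Z^n$ for all $n$ realizes
$(\infty,\infty)$. Adding countably many countable components preserves both
hyperfiniteness and the inequality $\asi X\le1$.
\end{proof}

\end{document}
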